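\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\proofstep}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\par\nobreak\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[The flow by high powers of the inverse mean curvature]{Weak solutions and convergence to spheres\\ for the flow by $H^{-k}$ for every power $k>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

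\begin{document}

\begin{abstract}
We consider closed hypersurfaces of $\R^n$ expanding with normal speed $H^{-k}$, where $k>1$, and the associated level set equation
\[
\diver\frac{\nabla u}{|\nabla u|}=|\nabla u|^{1/k}.
\]
We show that every bounded open set with smooth boundary generates exactly one weak flow of Huisken--Ilmanen type. This flow reaches infinity in finite time. Before doing so it becomes smooth and strictly convex, and after rescaling it converges in $C^\infty$ to a round sphere. No convexity, star-shapedness or connectedness is assumed. For the classical flow with $n\ge3$, Kr\"oner and Scheuer had obtained convergence under a pinching condition on the principal curvatures. Existence rests on a gradient estimate independent of the solution and on a divergence identity that forces strong convergence of gradients. Uniqueness and eventual smoothness follow from two-point maximum principles.
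\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

In all that follows, $n\ge2$, $k>1$ and $q=1/k\in(0,1)$, and $E\subset\R^n$ is a nonempty bounded open set with smooth boundary. We let $\partial E$ expand according to
\begin{equation}\label{eq:flow}
\partial_tX=H^{-k}\nu,
\end{equation}
where $\nu$ is the outer normal and $H$ is the sum of the principal curvatures. If the hypersurfaces are the level sets $\{u=t\}$ of a function, then \eqref{eq:flow} becomes
\begin{equation}\label{eq:main}
\diver\frac{\nabla u}{|\nabla u|}=|\nabla u|^q.
\end{equation}
The goal is to construct this evolution and find its final shape with no geometric hypothesis on $E$.

The model is the inverse mean curvature flow, $k=1$. Gerhardt~\cite{Ge90} and Urbas~\cite{Ur90} proved that star-shaped hypersurfaces with $H>0$ flow for all time and become round. For general initial sets, Huisken and Ilmanen~\cite{HI01} built a unique weak flow, which may jump, and they showed in~\cite{HI08} that in $\R^n$ it is eventually smooth. Moser~\cite{Mo07} and Kotschwar and Ni~\cite{KN09} recovered this flow from $p$-harmonic functions, and Maz\'on and Segura de Le\'on~\cite{MS13} formulated it through a vector field. For the contracting flows by positive powers of $H$, weak solutions were constructed by Schulze~\cite{Sc08}.

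Expanding flows that are not scale invariant were studied by Gerhardt~\cite{Ge14}, for speeds $F^{-k}$ with $F$ a concave curvature function of degree one. For powers below one he obtained convergence to spheres from star-shaped data. For $k>1$ his theorem concerns strictly convex data and functions $F$ that vanish on the boundary of the positive cone, which rules out $F=H$ when $n\ge3$. Kr\"oner and Scheuer~\cite{KS19} reached $F=H$ by assuming that the initial principal curvatures are pinched. They also showed that \eqref{eq:flow} can destroy strict convexity.

These works leave two questions open for $k>1$. Does \eqref{eq:flow} have a well-posed weak theory for arbitrary initial sets? Does the flow still become round when the pinching is dropped? The arguments of~\cite{HI01} do not answer them. Their compactness and uniqueness proofs use that, for $q=1$, the right-hand side of \eqref{eq:main} is the total variation density itself. For $q<1$, weak convergence of $|\nabla u_j|$ does not identify the limit of $|\nabla u_j|^q$. Moreover, the radial solutions are now bounded at infinity, so they cannot serve as the proper subsolutions required in~\cite{HI01}.

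We answer both questions in the affirmative. As in~\cite{Mo07}, we approximate by equations of $p$-Laplace type. A Bernstein argument in the manner of~\cite{Li85,BGV14} bounds their gradients independently of the solution and of $p$. The Bochner formula then yields a vector field whose divergence is bounded in $L^1$, and this gives strong convergence of the gradients. The way we test this field goes back to Evans and Spruck~\cite{ES95}. For $k=1$, strong convergence of gradients was proved by Benatti, Pluda and Pozzetta~\cite{BPP}.

For uniqueness, we show that weak solutions are viscosity solutions where the gradient does not vanish. We then use the translation argument of Chen, Giga and Goto~\cite{CGG91}, together with a separate treatment of the jumps. Roundness comes from Aleksandrov reflection, which was applied to curvature flows by Chow and Gulliver~\cite{CG01} and to the weak inverse mean curvature flow by Harvie~\cite{Ha}. Finally, an inversion and a doubling of variables give a lower bound for $H$ directly on the weak solution. This takes the place of the estimate for smooth flows in~\cite{HI08}.

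\subsection*{Main results}

Following~\cite{MS13}, we say that a locally Lipschitz function $u$ is a \emph{weak solution} of \eqref{eq:main} in an open set $\Omega$ if there is a measurable vector field $z$ with $|z|\le1$ and $z\cdot\nabla u=|\nabla u|$ almost everywhere, such that
\begin{equation}\label{eq:weak}
\int_\Omega z\cdot\nabla\psi+\int_\Omega|\nabla u|^q\psi=0
\end{equation}
for every Lipschitz function $\psi$ with compact support in $\Omega$. Such a function minimizes
\[
v\longmapsto\int\bigl(|\nabla v|+v|\nabla u|^q\bigr)
\]
under compactly supported variations. For $q=1$, this is the variational principle of~\cite{HI01}.

A \emph{weak flow from $E$} is a function $u\in C(\R^n)$ that vanishes on $\overline E$, is a weak solution in $\R^n\setminus\overline E$, and satisfies
\begin{equation}\label{eq:proper}
0\le u<T,\qquad \lim_{|x|\to\infty}u(x)=T
\end{equation}
for some $T\in(0,\infty]$. Thus the sets $\{u\le t\}$, $t<T$, are compact and exhaust $\R^n$. Set
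\[
U(r)=-\frac{(n-1)^k}{k-1}\,r^{1-k},\qquad r>0.
\]
Then $U(|x|)$ solves \eqref{eq:main} in $\R^n\setminus\{0\}$.

\begin{theorem}\label{thm:main}
For every $n\ge2$, $k>1$ and $E$, there is exactly one weak flow $u$ from $E$. Its final time $T$ is finite. Define $r(t)$ by $U(r(t))=t-T$.
\begin{enumerate}
\item If $E\subset B_R$, then $\bigl||x|-r(u(x))\bigr|\le2R$ whenever $|x|\ge3R$.
\item For $t$ close to $T$, the sets $\Sigma_t=\{u=t\}$ are smooth, strictly convex hypersurfaces that solve \eqref{eq:flow} classically.
\item As $t\uparrow T$, the hypersurfaces $r(t)^{-1}\Sigma_t$ converge in $C^\infty$ to the unit sphere.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:classical}
Suppose that a classical solution of \eqref{eq:flow} with $H>0$ starts from $\partial E$ and that its leaves foliate $\R^n\setminus E$. Then it is the weak flow from $E$. In particular, it converges smoothly to a sphere after rescaling, whether or not $E$ is convex.
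\end{corollary}

\begin{proof}
Its arrival time satisfies \eqref{eq:proper}, and it satisfies \eqref{eq:weak} with $z=\nu$. Now apply Theorem~\ref{thm:main}.
\end{proof}

If $\partial E$ has positive principal curvatures, the weak and classical flows always agree for a short time; see Lemma~\ref{lem:start}. We do not claim that the flow from such a set stays smooth at all intermediate times. For general $E$ it does not.

\begin{example}\label{ex:balls}
The weak flow from a ball $B_a(x_0)$ equals $U(|x-x_0|)-U(a)$ outside the ball. If $E$ is the union of two unit balls with disjoint closures, the two classical spheres run into each other. The weak flow changes topology and ends as a single convex hypersurface.
\end{example}

The construction also bounds the weak mean curvature $|\nabla u|^q$.

\begin{proposition}\label{prop:gradient}
The weak flow from $E$ is Lipschitz on $\R^n$, and
\begin{equation}\label{eq:gradient}
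|\nabla u(x)|\le C(n,k)\dist(x,E)^{-k}\qquad\text{for a.e. }x\notin\overline E.
\end{equation}
\end{proposition}

Section~\ref{sec:prelim} collects local properties of weak solutions and two quoted results. The approximating equation is analyzed in Section~\ref{sec:local}. Uniqueness is proved in Section~\ref{sec:unique}, existence in Section~\ref{sec:exist}, and smoothness and convergence in Section~\ref{sec:smooth}.

\section{Preliminaries}\label{sec:prelim}

The class of weak solutions is invariant under rigid motions, reflections, addition of constants and the scaling
\begin{equation}\label{eq:scaling}
u(x)\longmapsto\lambda^{k-1}u(\lambda x),\qquad\lambda>0.
\end{equation}
We write $\nu=\nabla u/|\nabla u|$ where $\nabla u\ne0$. Expressions carrying a factor $|\nabla u|$ are taken to be zero elsewhere. For $p\ne0$ and a symmetric matrix $X$, let
\[
\HH(p,X)=\frac1{|p|}\left(\tr X-\frac{Xp\cdot p}{|p|^2}\right),
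\]
so that $\HH(\nabla\phi,\nabla^2\phi)=\diver(\nabla\phi/|\nabla\phi|)$.

\begin{lemma}\label{lem:density}
Let $v$ be a weak solution near $x_0$. Then $\{v\le v(x_0)\}\cap B_\rho(x_0)$ has positive measure for every $\rho>0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ bound $|\nabla v|^q$ near $x_0$. Take Lipschitz functions $\chi,\eta\ge0$, with $\chi$ nonincreasing and $\eta$ supported near $x_0$. Testing \eqref{eq:weak} with $\chi(v)\eta$ gives
\[
\int\eta|\nabla\chi(v)|\le\int\chi(v)\bigl(|\nabla\eta|+\Lambda\eta\bigr).
\]
By the Sobolev inequality,
\[
c_n\|\chi(v)\eta\|_{L^{n/(n-1)}}\le\int\chi(v)\bigl(2|\nabla\eta|+\Lambda\eta\bigr).
\]
Fix $s>v(x_0)$ and put $\mu(\rho)=|\{v<s\}\cap B_\rho(x_0)|$, which is positive. Letting $\chi$ and $\eta$ tend to characteristic functions, we get $c_n\mu^{1-1/n}\le2\mu'+\Lambda\mu$ for a.e.\ small $\rho$. The last term can be absorbed for $\rho\le\rho_0$, with $\rho_0$ independent of $s$. Hence $\mu(\rho)\ge c(n)\rho^n$ for $\rho\le\rho_0$. Now let $s\downarrow v(x_0)$.
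\end{proof}

\begin{lemma}\label{lem:flat}
Let $u,v$ be weak solutions in $\Omega$, and let $s,t\in\R$. Assume that $v\ge s$ on $\{u>t\}$, and that $\{u>t,\ v<s+\delta\}\Subset\Omega$ for some $\delta>0$. Then $\nabla u=0$ a.e.\ on $\{u>t,\ v=s\}$.
\end{lemma}

\begin{proof}
Let $z_u,z_v$ be the two vector fields. For $j>1/\delta$, the function $\psi_j=(u-t)_+(1-j(v-s))_+$ is admissible in \eqref{eq:weak}. Its gradient is a combination of $\nabla u$ and $-\nabla v$ with nonnegative coefficients, so $(z_u-z_v)\cdot\nabla\psi_j\ge0$. Subtracting the two weak formulations gives
\[
\int\psi_j|\nabla u|^q\le\int\psi_j|\nabla v|^q.
\]
As $j\to\infty$, $\psi_j$ decreases to $(u-t)_+\mathbf 1_{\{v=s\}}$. The right-hand side tends to zero, because $\nabla v=0$ a.e.\ on $\{v=s\}$.
\end{proof}

\begin{lemma}[Viscosity inequalities]\label{lem:visc}
Let $u$ be a weak solution near $x_0$, and let $\phi\in C^2$ satisfy $\nabla\phi(x_0)\ne0$. Then, at $x_0$,
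\[
\begin{aligned}
\HH(\nabla\phi,\nabla^2\phi)&\ge|\nabla\phi|^q&&\text{if $u-\phi$ has a local maximum there},\\
\HH(\nabla\phi,\nabla^2\phi)&\le|\nabla\phi|^q&&\text{if $u-\phi$ has a local minimum there}.
\end{aligned}
\]
\end{lemma}

\begin{proof}
We may assume that the extremum is strict and has value zero. Put $N=\nabla\phi/|\nabla\phi|$ and $a=|\nabla\phi(x_0)|$. In a small ball about $x_0$, let
\[
\psi=(\delta\pm(u-\phi))_+,
\]
with the upper sign for a maximum. Then $0\le\psi\le\delta$, and the support of $\psi$ shrinks to $x_0$ as $\delta\downarrow0$. Write $\langle f\rangle=\int f\psi/\int\psi$.

\proofstep{Step 1: Averages of the gradient.}
By \eqref{eq:weak},
\begin{equation}\label{eq:excess}
\int_{\{\psi>0\}}(z-N)\cdot(\nabla u-\nabla\phi)=\pm\int\psi\,\bigl(\diver N-|\nabla u|^q\bigr).
\end{equation}
The integrand on the left is at least $|\nabla u|-N\cdot\nabla u=\frac12|\nabla u||\nu-N|^2$. Since $\psi\le\delta$, it follows that
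\begin{equation}\label{eq:tilt}
\bigl\langle|\nabla u|-N\cdot\nabla u\bigr\rangle=O(\delta),\qquad
\bigl\langle|\nabla u||\nu-N|\bigr\rangle=O(\sqrt\delta).
\end{equation}
Also $\int\psi\nabla\psi=0$, so $\langle\nabla u\rangle=\langle\nabla\phi\rangle$. Hence $\langle N\cdot\nabla u\rangle\to a$, and therefore $\langle|\nabla u|\rangle\to a$.

\proofstep{Step 2: The case of a minimum.}
By \eqref{eq:excess} and the concavity of $s\mapsto s^q$,
\[
\langle\diver N\rangle\le\langle|\nabla u|^q\rangle\le\langle|\nabla u|\rangle^q.
\]
In the limit, $\diver N(x_0)\le a^q$.

\proofstep{Step 3: The case of a maximum.}
Let $Y$ be a smooth vector field supported near $x_0$, and put $u_s(x)=u(x+sY(x))$. Then
\[
\int\bigl(|\nabla u_s|-|\nabla u|\bigr)\ge\int z\cdot\nabla(u_s-u)=-\int|\nabla u|^q(u_s-u),
\]
with equality at $s=0$. Both outer expressions are differentiable at $s=0$: the first by a change of variables, the second by dominated convergence. Equating the derivatives gives
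\begin{equation}\label{eq:variation}
\int|\nabla u|\bigl(\diver Y-\nu\cdot\nabla_\nu Y\bigr)=\int|\nabla u|^q\,\nabla u\cdot Y.
\end{equation}
By mollification, this also holds for the Lipschitz field $Y=\psi N$.

Let $\top$ denote projection onto $\nu^\perp$. On $\{\psi>0\}$ we have $(\nabla\psi)^\top\cdot N=-|\nabla\phi||N^\top|^2\le0$. Moreover $|\nu\cdot\nabla_\nu N|\le C|\nu-N|$, because $N\cdot\nabla_\nu N=0$. Thus \eqref{eq:variation} and \eqref{eq:tilt} yield
\[
\langle|\nabla u|^{q+1}\rangle\le a\diver N(x_0)+o(1).
\]
By Jensen's inequality, the left-hand side is at least $a^{q+1}+o(1)$.
\end{proof}

By continuity, the inequalities of Lemma~\ref{lem:visc} hold for all elements $(p,X)$ of the closed semijets $\overline J^{2,\pm}u$ with $p\ne0$. We use the theorem on sums~\cite[Theorem~3.2]{CIL} in the following form.

\begin{lemma}\label{lem:sums}
Let $w_1,w_2$ be continuous, and suppose that $w_1(x)-w_2(y)-\Psi(x-y)$ has a local maximum at $(x_0,y_0)$, where $\Psi$ is $C^2$ near $h=x_0-y_0$. Put $p=\nabla\Psi(h)$. For every $\mu>0$ there are $(p,X)\in\overline J^{2,+}w_1(x_0)$ and $(p,Y)\in\overline J^{2,-}w_2(y_0)$ such that
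\[
X\zeta\cdot\zeta-Y\zeta'\cdot\zeta'\le\bigl(\nabla^2\Psi(h)+\mu I\bigr)(\zeta-\zeta')\cdot(\zeta-\zeta')
\qquad(\zeta,\zeta'\in\R^n).
\]
\end{lemma}

The next statement is a special case of Wang's parabolic version~\cite{Wa13} of the small perturbation theorem of Savin~\cite{Sa07}.

\begin{lemma}\label{lem:small}
Let $G(X,p,s,x)$ be smooth, with $D_XG$ positive definite. Let $\varphi$ be a smooth solution of $\varphi_t=G(\nabla^2\varphi,\nabla\varphi,\varphi,x)$ on the closure of a bounded space-time cylinder $\mathcal Q$, and let $\mathcal Q'\Subset\mathcal Q$. There are $\mu,\alpha,C>0$ such that every continuous viscosity solution $\rho$ of the same equation with $|\rho-\varphi|\le\mu$ in $\mathcal Q$ has parabolic $C^{2,\alpha}(\mathcal Q')$ norm at most $C$.
\end{lemma}

\section{Local gradient estimates and compactness}\label{sec:local}

For $0<\eps<1$ and a smooth function $u$, set
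\[
W=\sqrt{\eps^2+|\nabla u|^2},\qquad z=\frac{\nabla u}{W},\qquad \A=I-(1-\eps)\,z\otimes z.
\]
The approximating equation is
\begin{equation}\label{eq:approx}
\diver(W^\eps z)=W^{q+\eps}-\eps^{q+\eps}.
\end{equation}
In nondivergence form it reads
\begin{equation}\label{eq:nondiv}
\A:\nabla^2u=\Theta(W),\qquad \Theta(W)=W^{q+1}-\eps^{q+\eps}W^{1-\eps}.
\end{equation}
Note that $\eps I\le\A\le I$ and that constants are solutions. Put $Q=\tr(\A(\nabla^2u)^2)$. Since $\nabla W=(\nabla^2u)z$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Q}
Q\ge\frac{(\A:\nabla^2u)^2}{n},\qquad Q\ge\A\nabla W\cdot\nabla W.
\end{equation}

\begin{lemma}\label{lem:bernstein}
Let $u\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ solve \eqref{eq:approx}. For $x_0\in\Omega$ and $r>0$,
\[
W(x_0)\le\max\Bigl\{2^k\eps,\ C(n,k)\,r^{-k},\ \sup_{\partial\Omega\cap B_r(x_0)}W\Bigr\}.
\]
\end{lemma}

\begin{proof}
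Differentiating \eqref{eq:nondiv} in the direction $\nabla u$ gives
\[
\A:\nabla^2\frac{W^2}2=Q+2(1-\eps)\bigl(|\nabla W|^2-(z\cdot\nabla W)^2\bigr)+\Theta'(W)\,\nabla u\cdot\nabla W.
\]
Here $0\le\Theta'(W)\le2W^q$. Where $W\ge2^k\eps$, we also have $\Theta(W)\ge W^{q+1}/2$, and so
\begin{equation}\label{eq:bochner}
\A:\nabla^2\frac{W^2}2\ge\frac{W^{2q+2}}{4n}-2W^{q+1}|\nabla W|.
\end{equation}

Let $\eta=1-|x-x_0|^2/r^2$, and take a maximum point of $\eta^kW$ in $\overline\Omega\cap\overline B_r(x_0)$. If it lies on $\partial\Omega$, or if $W\le2^k\eps$ there, we are done. Otherwise the first and second order conditions for $\log W+k\log\eta$ give
\[
|\nabla W|\le\frac{2kW}{r\eta},\qquad \A:\nabla^2\frac{W^2}2\le\frac{C(n,k)W^2}{r^2\eta^2}.
\]
Inserting these into \eqref{eq:bochner}, we find $r\eta W^q\le C(n,k)$. Hence $\eta^kW\le C(n,k)r^{-k}$ at the maximum point.
\end{proof}

\begin{lemma}[Strong convergence]\label{lem:compact}
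Let $u_j$ be smooth solutions of \eqref{eq:approx} in $\Omega$ with $\eps=\eps_j\to0$. Assume that $W_j\le\Lambda$ and that $u_j\to u$ locally uniformly. Then $W_j\to|\nabla u|$ in $L^1_{\mathrm{loc}}(\Omega)$, and $u$ is a weak solution of \eqref{eq:main}.
\end{lemma}

\begin{proof}
Since $\eps_j\le W_j\le\Lambda$, we have $W_j^{\eps_j}\to1$ uniformly. The inequality $W_j\ge\nabla u_j\cdot\nu$ and the weak convergence of $\nabla u_j$ give
\begin{equation}\label{eq:lsc}
\liminf_{j\to\infty}\int f\,(W_j-|\nabla u|)\ge0
\end{equation}
for every bounded measurable $f\ge0$ with compact support. Below, $0\le\eta\in C_c^\infty(\Omega)$ is arbitrary.

\proofstep{Step 1: Convergence of the normals.}
Test \eqref{eq:approx} with $\eta(u_j-u)$. Since $|z_j\cdot\nabla u_j-W_j|\le\eps_j$, we get $\int\eta(W_j-z_j\cdot\nabla u)\to0$. By \eqref{eq:lsc} and $|z_j|\le1$, this forces
\begin{equation}\label{eq:normals}
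z_j\cdot\nabla u\to|\nabla u|\quad\text{in }L^1_{\mathrm{loc}}.
\end{equation}
Consequently $\A_j\nabla u\cdot\nabla u\to0$ in $L^1_{\mathrm{loc}}$. Also $\A_j\nabla u_j\cdot\nabla u_j\le\eps_j^2+\eps_j\Lambda^2$. Therefore
\begin{equation}\label{eq:tangential}
\int\eta\,\A_j\nabla(u_j-u)\cdot\nabla(u_j-u)\to0.
\end{equation}

\proofstep{Step 2: A divergence identity.}
We omit the index $j$ in this step. Differentiating \eqref{eq:approx} gives
\[
\diver\bigl(W^{\eps-1}\A\nabla\partial_lu\bigr)=(q+\eps)W^{q+\eps-1}\partial_lW.
\]
Multiply by $\partial_lu$ and sum over $l$. The result is
\[
\diver(W^\eps\A\nabla W)=W^{\eps-1}Q+W^\eps z\cdot\nabla G,\qquad G=\frac{q+\eps}{q+1}W^{q+1}.
\]
Using \eqref{eq:approx} once more, we obtain
\begin{equation}\label{eq:identity}
\diver Z=W^{\eps-1}Q-G\,(W^{q+\eps}-\eps^{q+\eps}),\qquad Z=W^\eps(\A\nabla W-Gz).
\end{equation}
By \eqref{eq:Q}, $|Z|\le C(1+Q^{1/2})$, while $W^{\eps-1}\ge c>0$. Testing \eqref{eq:identity} with $\eta^2$ and applying Young's inequality gives $\int\eta^2W^{\eps-1}Q\le C$, uniformly in $j$. Thus $Q$, $|Z|^2$ and $\diver Z$ are bounded in $L^1_{\mathrm{loc}}$.

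\proofstep{Step 3: Convergence of $W_j$.}
Since $u_j-u\to0$ locally uniformly, Step~2 and an integration by parts give
\[
\int\eta\,Z_j\cdot\nabla(u_j-u)\to0.
\]
The contribution of $\A_j\nabla W_j$ tends to zero by \eqref{eq:Q}, \eqref{eq:tangential} and the Cauchy--Schwarz inequality for $\A_j$. Hence $\int\eta W_j^{q+1}z_j\cdot\nabla(u_j-u)\to0$, which implies
\[
\limsup_{j\to\infty}\int\eta\,W_j^{q+1}(W_j-|\nabla u|)\le0.
\]
Subtracting \eqref{eq:lsc} with $f=\eta|\nabla u|^{q+1}$, we conclude that
\[
\int\eta\,\bigl|W_j-|\nabla u|\bigr|^{q+2}\le\int\eta\,\bigl(W_j^{q+1}-|\nabla u|^{q+1}\bigr)(W_j-|\nabla u|)\to0.
\]

Let $z$ be a weak$^*$ limit of a subsequence of $z_j$. Then $|z|\le1$, and $z\cdot\nabla u=|\nabla u|$ by \eqref{eq:normals}. Passing to the limit in \eqref{eq:approx} gives \eqref{eq:weak}.
\end{proof}

\section{Comparison and uniqueness}\label{sec:unique}

\begin{lemma}\label{lem:strict}
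Let $u,v$ be weak solutions in $\Omega$, and let $g\in C^\infty(\R)$ satisfy $0<g'<1$. Suppose that $M_0=\sup_\Omega(g(u)-v)$ is finite. Then there is no $\delta>0$ for which $\{g(u)-v\ge M_0-\delta\}$ is a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Suppose that there is such a $\delta$, and take an open set $D\Subset\Omega$ containing this compact set. Let $K=\{g(u)-v=M_0\}$. Choose $r>0$ so small that $K+B_r\subset D$ and that, for $|h|<r$,
\[
M(h)=\max_{x\in\overline D}\bigl[g(u(x+h))-v(x)\bigr]
\]
is well defined and is attained only in $D$.

\proofstep{Step 1: The function $M$ is constant.}
Suppose that $M-\Psi$ has a local maximum at $h$, where $\Psi\in C^2$ and $p=\nabla\Psi(h)\ne0$. Then $g(u(x))-v(y)-\Psi(x-y)$ has a local maximum at some $(x_0,y_0)$ with $x_0-y_0=h$. Lemma~\ref{lem:sums} provides matrices $X\le Y$. Relabeling the level sets does not change $\HH$, so Lemma~\ref{lem:visc} gives
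\[
\left(\frac{|p|}{g'(u(x_0))}\right)^q\le\HH(p,X)\le\HH(p,Y)\le|p|^q.
\]
This contradicts $g'<1$. Thus the Lipschitz function $M$ satisfies $|\nabla M|\le0$ in the viscosity sense, and so $M\equiv M_0$ on $B_r$.

It follows that, for every $x\in K$, we have $u\le u(x)$ and $v\ge v(x)$ on $B_r(x)$.

\proofstep{Step 2: The function $u$ is constant near part of $K$.}
Pick a point of $K$, and let $t$ and $s$ be the values of $u$ and $v$ there. Put $K_0=K\cap\{u=t\}$ and $V=K_0+B_{r/2}$. On $\overline V$ we have $u\le t$ and $v\ge s$, and
\begin{equation}\label{eq:K0}
K_0=\{x\in\overline V:u(x)=t,\ v(x)=s\}.
\end{equation}
Hence $(t-u)+(v-s)\ge4c$ on $\partial V$, for some $c>0$. Choose $\rho\in(0,r/6)$ so small that $u>t-c$ on $K_0+B_{3\rho}$ and
\[
\{x\in V:u(x+h)>t-c,\ v(x)<s+c\}\Subset V\qquad(|h|<2\rho).
\]

Let $x_0\in K_0$. The set $F=\{v=s\}\cap B_\rho(x_0)$ has positive measure by Lemma~\ref{lem:density}. For each $|h|<2\rho$, Lemma~\ref{lem:flat} gives $\nabla u(x+h)=0$ for a.e.\ $x\in F$. Therefore
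\[
0=\int_{|h|<2\rho}\int_F|\nabla u(x+h)|\,dx\,dh\ge|F|\int_{B_\rho(x_0)}|\nabla u|.
\]
So $u=t$ on $V'=K_0+B_\rho$.

\proofstep{Step 3: The contradiction.}
By \eqref{eq:K0}, $v>s$ on $\overline{V'}\setminus K_0$. For small $\sigma>0$, the function $\psi=(s+\sigma-v)_+$ on $V'$ is nonzero and has compact support. By \eqref{eq:weak} and the H\"older and Sobolev inequalities,
\[
\int|\nabla\psi|=\int\psi|\nabla v|^q\le C\,\bigl|V'\cap\{s<v<s+\sigma\}\bigr|^{1/n}\int|\nabla\psi|.
\]
The measure on the right tends to zero with $\sigma$, which is impossible.
\end{proof}

\begin{lemma}[Comparison principle]\label{lem:comparison}
Let $u,v\in C(\overline\Omega)$ be weak solutions in $\Omega$ with $u\ge0$, and let $0<\tau<\infty$. Assume that $\min\{u,\tau\}\le v$ on $\partial\Omega$. If $\Omega$ is unbounded, assume also that $\liminf_{|x|\to\infty}v\ge\tau$. Then $\min\{u,\tau\}\le v$ in $\Omega$.
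\end{lemma}

\begin{proof}
Let $g$ be smooth, with $g(0)=0$, $0<g'<1$ and $g<\tau$. Then $g(u)-v$ is nonpositive on $\partial\Omega$, and its upper limit at infinity is nonpositive. By Lemma~\ref{lem:strict}, its supremum cannot be positive. Now let $g(s)\to\min\{s,\tau\}$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}]
Let $u$ and $u'$ be weak flows from $E$ and $E'$, where $E'\subset E$, and let $T'$ be the final time of $u'$. Lemma~\ref{lem:comparison} on $\R^n\setminus\overline E$ gives $\min\{u,\tau\}\le u'$ for every $\tau\in(0,T')$. Since $u'<T'$, we obtain
\begin{equation}\label{eq:monotone}
u\le u'\qquad\text{whenever }E'\subset E.
\end{equation}
Taking $E'=E$ and exchanging the two flows proves uniqueness.
\end{proof}

\begin{lemma}\label{lem:start}
Suppose that $E$ is convex and that $\partial E$ has positive principal curvatures. Then a weak flow $u$ from $E$ agrees with the classical flow for a short time.
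\end{lemma}

\begin{proof}
The set $\overline E$ is an intersection of closed balls. By \eqref{eq:monotone} and Example~\ref{ex:balls}, $u>0$ outside $\overline E$. Let $\phi$ be the arrival time of the short-time classical solution, defined on a collar $D=\{0<\phi<t_1\}$. Choose $\tau\in(0,t_1)$ such that $u\ge\tau$ outside $\overline E\cup D$. Applying Lemma~\ref{lem:comparison} on $D$ in both directions gives $\min\{u,\tau\}=\min\{\phi,\tau\}$.
\end{proof}

\section{Existence of the weak flow}\label{sec:exist}

Fix $R$ with $E\subset B_R$.

\begin{proof}[Proof of existence, of Theorem~\ref{thm:main}(1) and of Proposition~\ref{prop:gradient}]\leavevmode

\proofstep{Step 1: The approximating problems.}
For $L>R$, consider \eqref{eq:nondiv} in $\Omega_L=B_L\setminus\overline E$, with
\[
u_L=0\ \text{ on }\partial E,\qquad u_L=\sqrt L\ \text{ on }\partial B_L.
\]
For fixed $\eps$ the equation is uniformly elliptic, its coefficients are smooth functions of $\nabla u$ alone, and its right-hand side grows subquadratically. Since constants are solutions, the maximum principle gives $0\le u_L\le\sqrt L$. The boundary and global gradient estimates and the existence theorem in~\cite[Theorems~14.1, 15.1 and~13.8]{GT} therefore yield a solution $u_L\in C^\infty(\overline{\Omega_L})$. We extend it by zero to $E$.

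Put $\theta_L=1-1/L$. As $\eps\to0$, the two sides of \eqref{eq:nondiv}, evaluated at $\theta_LU(|x|)$, converge uniformly on $R\le|x|\le L$ to $\theta_L(U')^{q+1}$ and $(\theta_LU')^{q+1}$, respectively. The first limit is the larger. We may thus fix $\eps=\eps_L\le1/L$ so that $\theta_LU(|x|)$ is a strict subsolution on this annulus.

\proofstep{Step 2: Passage to the limit.}
Choose $\delta>0$ such that every point of $\partial E$ lies on the boundary of a ball $B_\delta(x_0)\subset E$. Fix $A$ with $A^q>(n-1)/\delta$. For large $L$, the function $A(|x-x_0|-\delta)$ is a strict supersolution of \eqref{eq:nondiv} in $\Omega_L$ and lies above $u_L$ on $\partial\Omega_L$. Hence
\[
0\le u_L\le A\dist(\cdot,E),\qquad |\nabla u_L|\le A\ \text{ on }\partial E.
\]
By Lemma~\ref{lem:bernstein}, $W_L\le A+1$ in $\Omega_{L/2}$ for large $L$. Along a sequence $L\to\infty$, the functions $u_L$ converge locally uniformly to a Lipschitz function $u\ge0$ that vanishes on $\overline E$. By Lemma~\ref{lem:compact}, $u$ is a weak solution in $\R^n\setminus\overline E$.

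Lemma~\ref{lem:bernstein} with $r=\dist(x,E)$ gives \eqref{eq:gradient}. Since $k>1$ and $n\ge2$, this estimate shows that $u$ has a finite limit $T$ at infinity.

\proofstep{Step 3: Radial barriers.}
For $r\ge R$, let $\underline u(r)$ and $\overline u(r)$ be the minimum and maximum of $u$ on $\partial B_r$. We claim that
\begin{equation}\label{eq:radial}
\underline u(r)\le T+U(r)\le\overline u(r).
\end{equation}

Fix $r$. For large $L$, the strict subsolution
\[
\min_{\partial B_r}u_L+\theta_L\bigl(U(|x|)-U(r)\bigr)
\]
is smaller than $\sqrt L$ on $\partial B_L$. It therefore lies below $u_L$ on $r\le|x|\le L$. Letting $L\to\infty$ and then $|x|\to\infty$ proves the first inequality. In particular, $T>0$.

For the second, apply Lemma~\ref{lem:comparison} on $\{|x|>r\}$ with
\[
v=\overline u(r)+U(|x|)-U(r),\qquad\tau=\overline u(r)-U(r).
\]
Since $v<\tau$, we get $u<\tau$ there. Hence $T\le\tau$.

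\proofstep{Step 4: Reflection.}
Let $|e|=1$ and $a\ge R$, and let $x^*$ be the reflection of $x$ in the plane $\{x\cdot e=a\}$. Apply Lemma~\ref{lem:comparison}, with $\tau=T$, to $u(x^*)$ and $u(x)$ in the half-space $\{x\cdot e>a\}$ with the reflection of $\overline E$ removed. This gives $\min\{u(x^*),T\}\le u(x)$ on the whole half-space.

For $|y|>|x|$, the plane that bisects $x$ and $y$ has distance $(|y|^2-|x|^2)/(2|x-y|)$ from the origin. Thus
\[
\min\{u(x),T\}\le u(y)\qquad\text{if }|y|^2-|x|^2\ge2R|x-y|.
\]
The condition holds whenever $|y|\ge|x|+2R$. By \eqref{eq:radial}, some such $y$ has $u(y)<T$. Hence $u<T$ everywhere, and $u$ is a weak flow from $E$. Moreover,
\begin{equation}\label{eq:reflection}
u(x)\le u(y)\qquad\text{if }|y|^2-|x|^2\ge2R|x-y|.
\end{equation}

In particular, $\overline u(r)\le\underline u(r+2R)$. Together with \eqref{eq:radial}, this yields
\begin{equation}\label{eq:sandwich}
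U(|x|-2R)\le u(x)-T\le U(|x|+2R)\qquad(|x|\ge3R),
\end{equation}
which is assertion~(1).
\end{proof}

\section{Smoothness near the final time}\label{sec:smooth}

Let $u$ be the weak flow from $E\subset B_R$, and put $t_0=\max_{\overline B_{2R}}u<T$. By \eqref{eq:reflection},
\begin{equation}\label{eq:cone}
u(x)\le u(y)\qquad\text{if }|x|\ge2R\text{ and }|y|-|x|\ge\tfrac12|x-y|.
\end{equation}
We work with the rescaled weak solutions
\[
u_\lambda(x)=\lambda^{k-1}\bigl(u(\lambda x)-T\bigr).
\]
By \eqref{eq:sandwich}, they converge to $U(|x|)$ locally uniformly in $\R^n\setminus\{0\}$ as $\lambda\to\infty$. By \eqref{eq:gradient}, their gradients are locally uniformly bounded there.

\subsection{Absence of late jumps}

\begin{lemma}\label{lem:nojump}
For $t_0<t<T$, the set $\{u=t\}$ has empty interior. Consequently, $u$ has no local maximum in $\{u>t_0\}$.
\end{lemma}

\begin{proof}
Suppose that $u=t$ near a point $y$. Let $x_1$ be the first point with $u=t$ on the ray from the origin through $y$, and put $\kappa=|y|/|x_1|>1$.

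We claim that there is $t'\in(t_0,t)$ such that $u(x/\kappa)>t'$ implies $u(x)\ge t$. Otherwise, since $\{u\le t\}$ is compact, there are points $x_j\to x$ with $u(x_j)<t$ and $u(x/\kappa)\ge t$. But \eqref{eq:cone} gives $u\ge u(x/\kappa)$ in a neighborhood of $x$, a contradiction.

Now apply Lemma~\ref{lem:flat} in $\{|x|>\kappa R\}$ to the weak solutions $\kappa^{1-k}u(x/\kappa)$ and $u(x)$, at the levels $\kappa^{1-k}t'$ and $t$. It shows that $(\nabla u)(x/\kappa)=0$ for a.e.\ $x$ with $u(x/\kappa)>t'$ and $u(x)=t$. These conditions hold near $y$. So $u$ is constant near $x_1$, contrary to the choice of $x_1$.

Finally, if $u$ had a local maximum at a point $x$ with $u(x)>t_0$, then \eqref{eq:cone} would give $u=u(x)$ on a nonempty open set.
\end{proof}

\subsection{A lower bound for the gradient}

\begin{lemma}\label{lem:lower}
There is $c_0=c_0(n,k)>0$ such that, for all large $\lambda$,
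\[
u_\lambda(s'\omega)-u_\lambda(s\omega)\ge c_0(s'-s)\qquad\bigl(|\omega|=1,\ \tfrac12\le s\le s'\le2\bigr).
\]
\end{lemma}

\begin{proof}\leavevmode

\proofstep{Step 1: Inversion.}
Put $v(\xi)=u_\lambda(\xi/|\xi|^2)$ for $1/8<|\xi|<8$. The inversion pulls the Euclidean metric back to $|\xi|^{-4}|d\xi|^2$. By the conformal transformation law for mean curvature, Lemma~\ref{lem:visc} says that $v$ satisfies
\begin{equation}\label{eq:inverted}
\HH(p,X)=2(n-1)\frac{\xi\cdot p}{|\xi|^2|p|}+|\xi|^{2q-2}|p|^q
\end{equation}
in the viscosity sense, for jets with $p\ne0$.

Let $\lambda$ be large. Then $v$ has no local maximum, by Lemma~\ref{lem:nojump}. Under inversion, the quantities $|y|-|x|$ and $|x-y|$ are multiplied by the same factor, up to sign. So \eqref{eq:cone} becomes
\begin{equation}\label{eq:cone-inverted}
v(\xi')\le v(\xi)\qquad\text{if }|\xi'|-|\xi|\ge\tfrac12|\xi'-\xi|.
\end{equation}

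Let $D=\{1/4\le|\xi|\le4\}$. For $0<\tau\le\tau_0(n,k)$, with $\tau_0$ small, set
\[
v_\tau(\xi)=v\bigl((1-12\tau)\xi\bigr).
\]
This function satisfies \eqref{eq:inverted} with the last term multiplied by $(1-12\tau)^{q-1}$. Since $12|\xi|\ge3$ on $D$, \eqref{eq:cone-inverted} gives
\begin{equation}\label{eq:ordered}
v(\xi+h)\le v_\tau(\xi)\qquad(\xi\in D,\ |h|\le\tau).
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ that is supported in $(U(1/3),U(3))$ and equals $1$ on $[U(2/5),U(5/2)]$. Let $\theta_1\in(0,1/4)$ be a constant to be chosen, and put
\[
\sigma=\theta_1^{2k+1},\qquad g(s)=s+\sigma\tau\chi(s).
\]
Then $g'=1+O(\tau)$ is positive. The function $g(v)$ satisfies \eqref{eq:inverted} with the last term multiplied by $g'(v)^{-q}$. We shall prove that
\begin{equation}\label{eq:claim}
g(v)\le v_\tau\qquad\text{on }D.
\end{equation}

\proofstep{Step 2: A maximum point with nonzero gradient.}
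Suppose that \eqref{eq:claim} fails. For $0\le\theta\le1$, define
\[
m(\theta)=\max\bigl\{g(v(\xi+h))-v_\tau(\xi):\xi\in D,\ |h|\le\theta\tau\bigr\}.
\]
Then $0<m\le\sigma\tau$ by \eqref{eq:ordered}. The function $m$ is continuous, and it is strictly increasing because $v$ has no local maximum. Hence its upper right Dini derivative is positive at some $\theta_0\in(0,\theta_1)$. Put
\[
\Psi(h)=\tau\left(\frac{|h|}\tau-\theta_0\right)_+^{2k+1}.
\]
By the choice of $\theta_0$, the maximum of
\[
g(v(\xi+h))-v_\tau(\xi)-\Psi(h)\qquad(\xi\in D,\ |h|\le\tau)
\]
is larger than $m(\theta_0)>0$. Let it be attained at $(\xi,h)$, and write $\theta=|h|/\tau$ and $\xi'=\xi+h$. Then $\theta>\theta_0$ and $\Psi(h)<\sigma\tau$, so
\begin{equation}\label{eq:theta}
\theta_0<\theta<2\theta_1.
\end{equation}

By \eqref{eq:ordered} we also have $\chi(v(\xi'))>0$. Since $v$ is uniformly close to $U(1/|\cdot|)$, the point $\xi$ lies in the interior of $D$. With $e=h/|h|$, the vector $p=\nabla\Psi(h)$ satisfies
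\begin{equation}\label{eq:p}
p=(2k+1)(\theta-\theta_0)^{2k}e\ne0,\qquad |p|^q\le C\theta^2.
\end{equation}

\proofstep{Step 3: The second order condition.}
On $e^\perp$ we have $\nabla^2\Psi(h)=|p||h|^{-1}I$. Put $\alpha=|\xi'|^2/|\xi|^2$. Apply Lemma~\ref{lem:sums} to the pairs $(\alpha\zeta,\zeta)$, and sum over an orthonormal basis of vectors $\zeta\in e^\perp$. This gives
\[
\alpha^2\HH(p,X)-\HH(p,Y)\le(n-1)(\alpha-1)^2\left(\frac1{|h|}+\frac\mu{|p|}\right).
\]
Insert the viscosity inequalities for $g(v)$ at $\xi'$ and for $v_\tau$ at $\xi$, and let $\mu\to0$. We obtain
\begin{equation}\label{eq:twopoint}
\begin{aligned}
&(n-1)\left[2\alpha^2\frac{\xi'\cdot e}{|\xi'|^2}-2\frac{\xi\cdot e}{|\xi|^2}-\frac{(\alpha-1)^2}{|h|}\right]\\
&\qquad\le\Bigl[(1-12\tau)^{q-1}|\xi|^{2q-2}-\alpha^2g'(v(\xi'))^{-q}|\xi'|^{2q-2}\Bigr]|p|^q.
\end{aligned}
\end{equation}
We have $\xi'\cdot e=\xi\cdot e+|h|$ and $\alpha-1=|h|(2\xi\cdot e+|h|)/|\xi|^2$. The bracket on the left therefore equals
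\[
\frac{2(\alpha-1)\,\xi\cdot e+2\alpha|h|-(\alpha-1)(2\xi\cdot e+|h|)}{|\xi|^2}
=\frac{(\alpha+1)|h|}{|\xi|^2}\ge\frac{\theta\tau}{16}.
\]
The bracket on the right is at most $C\tau$. By \eqref{eq:p}, inequality \eqref{eq:twopoint} implies $\theta\le C_1\theta^2$, where $C_1$ depends only on $n$ and $k$. If $\theta_1$ is chosen so that $2\theta_1C_1<1$, this contradicts \eqref{eq:theta}. Thus \eqref{eq:claim} holds.

\proofstep{Step 4: Conclusion.}
For $1/2\le|x|\le2$ and large $\lambda$, we have $\chi(u_\lambda(x))=1$. So \eqref{eq:claim} reads
\[
u_\lambda\left(\frac{x}{1-12\tau}\right)\ge u_\lambda(x)+\sigma\tau\qquad(0<\tau\le\tau_0).
\]
Letting $\tau\downarrow0$ and integrating along rays proves the lemma with $c_0=\sigma/24$.
\end{proof}

\subsection{Convergence to a sphere}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Let $I=[U(2/3),U(3/2)]$, and let $\lambda$ be large. By \eqref{eq:sandwich} and Lemma~\ref{lem:lower}, for each $t\in I$ the level set $\{u_\lambda=t\}$ lies in $\{1/2<|x|<2\}$ and is a radial graph
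\[
\{\rho_\lambda(\omega,t)\,\omega:\omega\in S^{n-1}\}.
\]
The function $\rho_\lambda$ is continuous, and its difference quotients in $t$ lie between two positive constants. Moreover, $\rho_\lambda\to U^{-1}(t)$ uniformly as $\lambda\to\infty$.

Let a smooth function $\varphi$ touch $\rho_\lambda$ from above at an interior point. Then $\varphi_t>0$ there. So the relation $|x|=\varphi(x/|x|,\phi(x))$ locally defines a smooth function $\phi$, which touches $u_\lambda$ from below. At the contact point, Lemma~\ref{lem:lower} and \eqref{eq:gradient} give $c_0\le|\nabla\phi|\le C_0$, with $C_0$ independent of $\lambda$. The graphs of $\varphi$ move with normal speed $1/|\nabla\phi|$. By Lemma~\ref{lem:visc}, their mean curvature at that point satisfies $H[\varphi]\le|\nabla\phi|^q$. For a function touching $\rho_\lambda$ from below, the last inequality is reversed.

Choose a smooth function $\beta:\R\to\R$ with $\beta'<0$ such that $\beta(s)=s^{-k}$ on a compact interval containing both $[c_0^q,C_0^q]$ and $[(n-1)/2,2(n-1)]$. Then $1/|\nabla\phi|=\beta(|\nabla\phi|^q)$ at every contact point. Hence $\rho_\lambda$ is a viscosity solution of
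\begin{equation}\label{eq:graph}
\rho_t=\sqrt{1+\rho^{-2}|\nabla\rho|^2}\ \beta(H[\rho])
\end{equation}
on $S^{n-1}\times\operatorname{int}I$. The expression $H[\rho]$ is affine in $\nabla^2\rho$, with a negative definite coefficient matrix. Thus \eqref{eq:graph} is parabolic. It does not depend on $\lambda$, and $U^{-1}(t)$ is a smooth solution.

Apply Lemma~\ref{lem:small} in finitely many coordinate charts of the sphere. For large $\lambda$, the functions $\rho_\lambda$ are uniformly bounded in $C^{2,\alpha}$ near $S^{n-1}\times\{U(1)\}$. Schauder estimates then bound all their derivatives, so $\rho_\lambda\to U^{-1}(t)$ in $C^\infty$ there. In particular, $u_\lambda$ is smooth with nonzero gradient near $\{u_\lambda=U(1)\}$, and it solves \eqref{eq:main} classically there by Lemma~\ref{lem:visc}.

For $\lambda=r(t)$ we have
\[
\{u_\lambda=U(1)\}=r(t)^{-1}\Sigma_t,
\]
and $r(t)\to\infty$ as $t\uparrow T$. So for $t$ near $T$ the hypersurfaces $\Sigma_t$ are smooth and solve \eqref{eq:flow}, and $r(t)^{-1}\Sigma_t\to S^{n-1}$ in $C^\infty$. Strict convexity follows from this convergence.
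\end{proof}

\end{document}
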